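# Ultimate precision of periodic force estimation in non-Markovian Gaussian baths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the estimation of a periodic force with an oscillator coupled to a non-Markovian Gaussian bath by an excitation-conserving interaction. The bath is never reset. We determine the high-energy behavior of the quantum Fisher information, optimized over all adaptive, non-Gaussian and ancilla-assisted strategies with probe energy at most $E$. For a sinusoidal force of frequency $\Omega$ there is a sharp threshold at the sensing time $T_*=2\ln E/(\pi\Omega)$. Above it the optimum is proportional to $E\,T(T-T_*)$, and we obtain the exact constant for every periodic waveform. Below it the optimum is a power of $E$ with an explicit exponent. These laws are the same for all Ohmic, sub-Ohmic and super-Ohmic baths, at any temperature and coupling strength. They are attained with one squeezed ancilla, a beam-splitter coupling and homodyne detection. The known $E^{1/2}$ law of sequential preparation and measurement is therefore surpassed in a time logarithmic in $E$. At fixed time, that law cannot be reached for a sinusoidal force without resetting the bath.

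## I. Introduction

Weak forces are commonly detected through the displacement of an oscillator, as in optomechanics, ion traps and force microscopy. Without noise, squeezing makes the quantum Fisher information (QFI) proportional to the mean energy $E$ of the oscillator. This is the Heisenberg scaling for the task. A Markovian bath destroys it: for a given sensing time, the QFI stays below a constant independent of $E$, whatever control is applied [2–4].

Latune, Sinayskiy and Petruccione [1] removed the Markov approximation. They found the best Gaussian state and the best measurement for a freely evolving probe. They then showed that preparations and measurements faster than the bath correlation time give a QFI of order $TE^{1/2}$ in a total time $T$. This is the oscillator counterpart of the Zeno limit for qubits [5]. Such results add the information of successive steps, which presumes a fresh bath at each step. Kaufmann *et al.* [6] recently stressed this point for qubits.

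Later work has gone in three directions.

- There are bounds for correlated noise [6–9]. Those set by the noise spectrum at the signal frequency [6,8] are void where that spectrum vanishes.
- Probe–bath bound states can make the sensing time a useful resource again [10]. Those works evaluate particular protocols.
- Dressing, Zeno dynamics and decoupling can restore Heisenberg scaling when the signal operator is outside the span of the coupling operators [11]. This condition fails here, because the force and the bath act on the same quadratures.

To our knowledge, the optimal dependence on $E$ for the Hamiltonian of Ref. [1] has remained unknown.

In the protocol we consider, a force $F\zeta(t)$ with known $\zeta$ acts during $[0,T]$ while the experimenter controls the probe. A final measurement then gives an estimate of $F$. The variance of a locally unbiased estimate is at least the inverse of the QFI [12]. We write $\mathcal F(E,T)$ for the supremum of the QFI over all strategies.

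For $\zeta=\cos\Omega t$, $T_*=2\ln E/(\pi\Omega)$ and fixed $\kappa=T/T_*$, our result as $E\to\infty$ is

$$
\mathcal F(E,T)=\begin{cases}(1+o(1))\,2\omega_0^2\,E\,T(T-T_*),&\kappa>1,\\[2pt] E^{\theta(\kappa)+o(1)},&\kappa\le1,\end{cases}
\tag{1}
$$

$$
\theta(\kappa)=\frac2\pi\int_0^\kappa\!\sqrt{\tfrac1u-1}\,du=\frac2\pi\Big[\arcsin\sqrt\kappa+\sqrt{\kappa(1-\kappa)}\Big].
\tag{2}
$$

Here $\omega_0$ is the probe frequency. The first line of Eq. (1) is the QFI of a noiseless, freely evolving resonant probe, multiplied by $1-T_*/T$. Section IV gives the general statements, and the appendices contain the proofs.

## II. Global dynamics with control

We set $\hbar=1$ and add a control term $H_c$ to the Hamiltonian of Ref. [1]:

$$
H=\omega_0a^\dagger a-\frac{F\omega_0}{\sqrt2}\big[\zeta(t)a^\dagger+\zeta^*(t)a\big]+\sum_n\omega_nb_n^\dagger b_n-ia^\dagger B+iaB^\dagger+H_c(t),
\tag{3}
$$

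where $B=\sum_nK_nb_n$ and $\omega_n\ge0$. Reference [1] has real $\zeta$, and we allow complex values too.

The bath starts uncorrelated with the laboratory, in a thermal state with occupations $N_n$. Its spectral measure is $d\mu=\sum_n|K_n|^2\delta(\omega-\omega_n)\,d\omega$, with sums read as integrals for a continuum. As in Ref. [1], we take

$$
\mathcal K^2=\sum_n|K_n|^2,\qquad \mathcal N=\sum_n|K_n|^2\big(N_n+\tfrac12\big)
$$

to be finite.

A *strategy* is any $F$-independent preparation and control of the probe and of noiseless ancillas. It may use non-Gaussian states, instantaneous gates, intermediate measurements and feedback, all represented unitarily. It has no direct access to the bath. The only constraint is

$$
\langle a^\dagger a+\tfrac12\rangle_t\le E,\qquad 0\le t\le T,
\tag{4}
$$

imposed at the working point. We take this point to be $F=0$, since a known force can be absorbed in $H_c$.

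All our lower bounds on $\mathcal F$ hold for every such bath. The matching upper bounds assume **full support**: $d\mu\ge J(\omega)\,d\omega$ with $J>0$ almost everywhere on $(0,\infty)$. This includes $J\propto\omega^se^{-\omega/\omega_c}$ for every $s>0$.

## III. Metrological quantities for arbitrary strategies

Both bounds involve a filter function [13], that is, a complex function $g$ on $[0,T]$ with $|g|\le1$. Its transform is $\hat g(\omega)=\int_0^Tg(t)e^{i\omega t}dt$.

Part of the force can be imitated by displacing the bath. Using this freedom in the purification method [14], Appendix A shows that

$$
\mathcal F(E,T)\le8\omega_0^2E\,\Lambda^2,\qquad
\Lambda=\sup\Big\{\Big|\int_0^Tg^*\zeta\,dt\Big|:\ |g|\le1,\ \int|\hat g|^2d\mu\le\frac1{4E}\Big\}.
\tag{5}
$$

We call the filters in this supremum *admissible*.

Conversely, every Lipschitz filter with $g(0)=g(T)=0$ can be realized exactly, at any coupling strength. One squeezed ancilla mode $c$ is coupled to the probe through $H_c=\lambda(t)a^\dagger c+\lambda^*(t)c^\dagger a$ and is homodyned at time $T$. For a squeezing level labelled by $E'\ge1$, Appendix B shows that the Fisher information is at least

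$$
\frac{\omega_0^2\,\big|\int_0^Tg^*\zeta\,dt\big|^2}{(8E')^{-1}+\sum_n|K_n|^2(N_n+\frac12)|\hat g(\omega_n)|^2}.
\tag{6}
$$

If $\delta^2:=\int|\hat g|^2d\mu<1$, the probe energy never exceeds

$$
\frac12+E'\,\frac{(1+\delta)^2}{1-\delta^2}+\mathcal NT^2.
\tag{7}
$$

The outcome is Gaussian with a mean linear in $F$, so the Cramér–Rao bound is saturated in a single run.

Suppose now that $T=O(\ln E)$ and $E\sup_{\omega\ge0}|\hat g|^2\to0$. We can then choose $E'=(1-o(1))E$, which gives

$$
\mathcal F(E,T)\ge(1-o(1))\,8\omega_0^2E\,\Big|\int_0^Tg^*\zeta\,dt\Big|^2.
\tag{8}
$$

It remains to find how much signal a filter can collect while being this small on the entire positive frequency axis.

## IV. Short and long sensing windows

Let $\zeta\sim\sum_j\zeta_je^{ij\Omega t}$ be bounded and periodic. The bath operators oscillate as $e^{-i\omega t}$ with $\omega\ge0$, so the harmonics $j\ge1$ lie outside the bath spectrum. Put $m=\sup\{j:\zeta_j\ne0\}$ and assume $1\le m\le\infty$. This holds for every nonconstant real force.

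For $k\ge1$ and $\kappa>0$ define

$$
d_k=\inf_q\overline{|\zeta-q|},\qquad r_k=\sqrt{\max\Big(0,\,1-\frac1{k\kappa}\Big)},
\tag{9}
$$

and set $r_k=0$ for $k\le0$. The bar denotes the average over a period, and $q$ runs over trigonometric polynomials containing only harmonics $j<k$.

For a bath with full support, the following statements hold as $E\to\infty$.

**(i) Heisenberg regime.** For $T=\kappa T_*$ with $\kappa$ fixed,

$$
\lim_{E\to\infty}\frac{\mathcal F(E,T)}{8\omega_0^2ET^2}=\Big[\sum_{k\ge1}d_k\,(r_k-r_{k-1})\Big]^2.
\tag{10}
$$

The limit is positive if and only if $m\kappa>1$.

**(ii) Below the threshold.** If $\zeta$ is a trigonometric polynomial, $T=\kappa T_*$ and $m\kappa\le1$, then

$$
\mathcal F(E,T)=E^{\theta(m\kappa)+o(1)}.
\tag{11}
$$

**(iii) Fixed window.** If $\zeta$ is a trigonometric polynomial and $T$ is fixed, then $\mathcal F=E^{o(1)}$ and

$$
\ln\mathcal F(E,T)\ge\sqrt{\frac{8m\Omega T}{\pi}\ln E}-O(\ln\ln E).
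\tag{12}
$$

Equation (12) holds with equality, up to $O(\ln\ln E)$, whenever

$$
\int_0^\infty\frac{\ln^+(1/J(\omega))}{\sqrt\omega\,(1+\omega)}\,d\omega<\infty,
\tag{13}
$$

for instance for spectra with power-law edges and tails.

The lower bounds are proved in Appendix C and the upper bounds in Appendix D. The positivity criterion in (i) follows from two facts. First, $d_k\ge|\zeta_j|$ for $j\ge k$. Second, $d_k=0$ for $k>m$, by Fejér's theorem.

For real forces, (i) and (ii) cover every $\kappa>0$. For $\cos\Omega t$ one has $d_1=1/2$ and $d_k=0$ for $k\ge2$, which gives Eq. (1). A square wave has $m=\infty$, so it allows Heisenberg scaling for every $\kappa>0$.

The filter that attains (ii) and (iii) is the chirp

$$
g(t)=4s(1-s)\Big(\frac s{1-s}\Big)^{i\eta},\qquad s=\frac tT,\qquad \eta=\frac{\ln E}{2\pi}+2\ln\ln E.
\tag{14}
$$

In regime (i) we use superpositions of such chirps. Up to their weight, these are the functions that diagonalize the finite Hilbert transform [15]. They also underlie Carleman-type formulas in Hardy-space approximation [16]. Here they must be combined with the pointwise constraint $|g|\le1$ and with an arbitrary spectral weight.

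Equation (10) has a simple interpretation, which the proofs do not use. An observer confined to $[0,T]$ sees a vacuum field at the local "diamond" temperature $\Theta(t)=T/[2\pi t(T-t)]$ [17]. The harmonic $k$ is sensed at the Heisenberg limit at those times when $e^{-k\Omega/\Theta(t)}<1/E$. These times fill a central fraction $r_k$ of the window.

## V. Sequential preparation-and-measurement scenario

The total QFI of order $TE^{1/2}$ in Ref. [1] is a sum over steps of duration $\tau\propto E^{-1/2}$. Each term is evaluated with a thermal bath uncorrelated with the earlier steps.

If the bath is not reset, that protocol is one of our strategies, since each preparation is a swap with an ancilla. It also respects the energy constraint up to a constant factor. Indeed, with $n=\sup_t\langle a^\dagger a\rangle_t$, the Heisenberg equations give

$$
\sqrt n\le\sqrt E+\tau\big(\sqrt{\mathcal N}+\mathcal K^2T\sqrt n\big),
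$$

so $n=O(E)$. By (iii), its information about a sinusoidal force at fixed $T$ is $E^{o(1)}$. The $E^{1/2}$ law at fixed time therefore relies on resetting the bath. Without resets the optimal QFI is still unbounded, by Eq. (12), but it grows more slowly than any power of $E$.

A logarithmically longer window makes resets unnecessary. The exponent $1/2$ is reached at $T\approx0.16\,T_*$, where $\theta=1/2$. Beyond $T_*$ we obtain order $ET^2$ in place of $E^{1/2}T$, with one preparation and one measurement.

The gain persists if the ancilla energy is counted. Our protocol initially invests $E_{\rm tot}=O(ET^2)$. Above the threshold its Fisher information is thus proportional to $E_{\rm tot}$, compared with $E_{\rm tot}^{1/3}$ in Ref. [1].

## VI. Conclusion

For periodic forces and the Hamiltonian of Ref. [1], we have found the optimum over all strategies when $T\propto\ln E$. The result consists of a sharp threshold, the exact Heisenberg constant above it, and the exact exponent below it. The bath enters these leading-order laws only through the edge of its spectrum.

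The results are asymptotic in $E$, and we place no limit on the bandwidth of the control. They also rely on the excitation-conserving coupling in Eq. (3). For a real force, the protected harmonics are the counter-rotating ones. A position–position coupling has noise at both signs of frequency and is not covered.

There is a realization that needs no counter-rotating terms. Take a bath with a band edge $\omega_e$ and a drive at frequency $\omega_e-\Omega$, just inside the gap. In the frame rotating at $\omega_e$ this is the case $\zeta=e^{i\Omega t}$. Equation (10) then gives $\mathcal F\sim8\omega_0^2E\,T(T-T_*)$ for $T>T_*$.

## Appendix A: Upper bound for all strategies

A thermal state is a Gaussian mixture of coherent states. A coherent bath acts on the probe as the vacuum plus a classical drive. Thermal noise can therefore be included in the strategy as an $F$-independent random drive, with the same probe energy. So we may take the bath in its vacuum and the laboratory in a pure state $|\phi\rangle$.

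For $f\in L^2(\mu)$ set

$$
h_f(t)=\int f(\omega)e^{-i\omega t}d\mu,\qquad \beta_n=-\frac{i\omega_0}{\sqrt2}K_n^*f(\omega_n).
$$

The equation of motion for $a$ contains the terms $-B+iF\omega_0\zeta/\sqrt2$, and

$$
-\sum_nK_n\beta_ne^{-i\omega_nt}=\frac{i\omega_0}{\sqrt2}h_f(t).
$$

Hence the force $F\zeta$ with a vacuum bath gives the same laboratory state as the force $F(\zeta-h_f)$ with the coherent bath $|F\beta\rangle$.

Let $U_F$ be the propagator for the force $F(\zeta-h_f)$. By Uhlmann's theorem, the Bures distance between the laboratory states at $F$ and at $0$ is at most

$$
\big\|U_F|\phi,F\beta\rangle-U_0|\phi,0\rangle\big\|
\le\big\||F\beta\rangle-|0\rangle\big\|+\big\|(U_F-U_0)|\phi,0\rangle\big\|.
$$

The first term is at most $|F|\,\|\beta\|=|F|\omega_0\|f\|_\mu/\sqrt2$. By Eq. (4), every probe quadrature has second moment at most $2E$. Duhamel's formula then bounds the second term by $|F|\omega_0\sqrt{2E}\,\|\zeta-h_f\|_1$, with the norm taken on $[0,T]$.

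The QFI is at most four times the limit of the squared Bures distance divided by $F^2$ [12]. Therefore

$$
\sqrt{\mathcal F}\le\omega_0\sqrt{8E}\;\pi_E(\zeta),\qquad
\pi_E(\zeta):=\inf_f\Big[\|\zeta-h_f\|_1+\frac{\|f\|_\mu}{2\sqrt E}\Big].
$$

The functional $\pi_E$ is a seminorm on $L^1(0,T)$, dominated by $\|\cdot\|_1$. By the Hahn–Banach theorem there is a $g$ with $|g|\le1$ such that $\int g^*\zeta=\pi_E(\zeta)$ and $|\int g^*u|\le\pi_E(u)$ for all $u$.

Taking $u=h_f$ gives $|\int\hat g^*f\,d\mu|\le\|f\|_\mu/(2\sqrt E)$ for all $f$. So $g$ is admissible, and Eq. (5) follows.

## Appendix B: Exact realization of a filter

We prescribe the probe amplitude and solve for the coupling, as in pulse shaping for state transfer [18]. Consider the classical equations

$$
\dot\alpha=-i\omega_0\alpha-i\lambda\gamma-\sum_nK_n\beta_n,\qquad
\dot\gamma=-i\lambda^*\alpha,\qquad
\dot\beta_n=-i\omega_n\beta_n+K_n^*\alpha.
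\tag{B1}
$$

Their propagator $\mathsf U(t,t')$ is unitary. The operators $(a,c,b_n)$ obey the same equations, with the extra term $iF\omega_0\zeta/\sqrt2$ in $\dot a$. For any solution of Eq. (B1), the operator $Z=\alpha^*a+\gamma^*c+\sum_n\beta_n^*b_n$ thus satisfies

$$
\dot Z=iF\omega_0\alpha^*\zeta/\sqrt2.
$$

*Control.* Put $A=\frac12(1+\mathcal K^2T^2)^{-1/2}$ and

$$
\alpha=Ag,\qquad
\beta_n(t)=-AK_n^*\int_t^Te^{-i\omega_n(t-t')}g(t')\,dt',\qquad
R=-\dot\alpha-i\omega_0\alpha-\sum_nK_n\beta_n.
$$

Solve $\dot\gamma=R^*\alpha/\gamma^*$ backwards from $\gamma(T)=1$, and set $\lambda=-iR/\gamma$. Then Eq. (B1) holds as long as $\gamma\ne0$. Norm conservation gives

$$
|\gamma|^2\ge1-A^2(1+\mathcal K^2T^2)=\tfrac34.
$$

The solution therefore exists on all of $[0,T]$, and

$$
|\lambda|\le\tfrac{2}{\sqrt3}A\big(\|\dot g\|_\infty+\omega_0+\mathcal K^2T\big).
$$

In regimes (i) and (ii) our filters have $\|\dot g\|_\infty=O(1)$, so the control amplitude stays bounded as $E\to\infty$.

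*Signal and noise.* We have $Z(T)=c(T)$, $\alpha(0)=0$ and $\beta_n(0)=-AK_n^*\hat g(\omega_n)$. Hence

$$
c(T)=\gamma^*(0)\,c-A\sum_nK_n\hat g^*(\omega_n)\,b_n+\frac{iF\omega_0A}{\sqrt2}\int_0^Tg^*\zeta\,dt.
$$

Start the probe in its vacuum. Start $c$ in a squeezed vacuum of variance $V=A^2/(8E')$, oriented so that the squeezed quadrature ends up along the signal. The homodyne outcome has mean $F\omega_0A|\int g^*\zeta|$. Its variance is at most

$$
V+A^2\sum_n|K_n|^2(N_n+\tfrac12)|\hat g(\omega_n)|^2,
$$

which proves Eq. (6).

*Energy.* The ancilla initially holds $n_c\le1/(8V)=E'/A^2$ quanta, and

$$
\langle a^\dagger a\rangle_t=|\mathsf U_{ac}(t,0)|^2n_c+\sum_n|\mathsf U_{an}(t,0)|^2N_n.
$$

At $t=0$ our solution has a bath component of norm $A\delta$, so $|\gamma(0)|^2=1-A^2\delta^2$. Propagating it and using unitarity gives $|\gamma(0)\mathsf U_{ac}(t,0)|\le A+A\delta$.

Duhamel's formula gives

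$$
\mathsf U_{an}(t,0)=-K_n\int_0^t\mathsf U_{aa}(t,t')e^{-i\omega_nt'}dt',
$$

so $|\mathsf U_{an}|\le|K_n|T$. These estimates prove Eq. (7).

## Appendix C: Chirped filters and the lower bounds

### 1. Suppression of positive frequencies

Let $s=t/T$ and $x=\ln[s/(1-s)]$. For a complex measure $\varrho$ on $[\eta,\infty)$ with $\eta\ge1$, define

$$
g(t)=4s(1-s)\int e^{i\xi x}\,d\varrho(\xi).
\tag{C1}
$$

The map $s\mapsto x$ sends the upper half-plane onto the strip $0<\operatorname{Im}x<\pi$. In $\hat g(\omega)$ we may therefore move the $s$ integration to the curve $\operatorname{Im}x=\pi-1/\eta$.

This curve is a circular arc from $0$ to $1$, of radius $1/[2\sin(1/\eta)]\le\eta$. On it, $|s(1-s)|\le4\eta^2$ and $|e^{i\xi x}|\le e^{1-\pi\eta}$. Also $|e^{i\omega Ts}|\le1$ for $\omega\ge0$. Thus, with an absolute constant $C$,

$$
\sup_{\omega\ge0}|\hat g(\omega)|\le C\,T\eta^3e^{-\pi\eta}\|\varrho\|.
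\tag{C2}
$$

From now on $\eta$ is as in Eq. (14). If $T$ and $\|\varrho\|$ are $O(\ln E)$, then

$$
E\sup_{\omega\ge0}|\hat g|^2=O\big((\ln E)^{10-4\pi}\big)\to0.
$$

So Eq. (8) applies to these filters.

### 2. Lower bound in (i)

Here $\eta=(1+o(1))\,\Omega T/(4\kappa)$. Fix $j\ge1$ and a smooth function $\chi(s)$ with compact support in $|2s-1|<r_j$. On that support $4s(1-s)>1/(j\kappa)$. Expand

$$
\frac{\chi(s)e^{ij\Omega Ts}}{4s(1-s)}=\int_{-\infty}^\infty\psi(\xi)e^{i\xi x}d\xi .
$$

The phase in the Fourier integral for $\psi(\xi)$ has $x$-derivative $j\Omega Ts(1-s)-\xi$. For $\xi\le\eta$ and large $E$, this is at least a positive constant times $T+|\xi|$. The higher derivatives of the phase are $O(T)$. Repeated integration by parts gives, for every $n$,

$$
|\psi(\xi)|\le C_n(T+|\xi|)^{-n}\qquad(\xi\le\eta).
$$

The left side of the expansion has $H^1$ norm $O(T)$ as a function of $x$, so $\int|\psi|=O(T)$.

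Take $d\varrho=\psi\,d\xi$ on $[\eta,\infty)$. The resulting filter (C1) vanishes at both ends of the window. It differs from $\chi(s)e^{ij\Omega t}$ by $o(1)$ uniformly, and so does its time derivative.

Next, by the Hahn–Banach theorem there is a periodic $P$ with $|P|\le1$, containing only harmonics $j\ge k$, such that $\overline{P^*\zeta}=d_k$. Its Fejér means give trigonometric polynomials $P_k$ with $|P_k|\le1$, only harmonics $j\ge k$, and $\overline{P_k^*\zeta}$ arbitrarily close to $d_k$.

Choose smooth functions $0\le\chi_k\le1$ with compact support in the disjoint sets

$$
S_k=\{s:\ r_{k-1}<|2s-1|<r_k\},\qquad |S_k|=r_k-r_{k-1}.
$$

The function $\sum_{k\le K}\chi_k(s)P_k(t)$ is bounded by one. It is a finite sum of terms of the kind just treated, because $r_k\le r_j$ for $j\ge k$.

After normalization by a factor $1+o(1)$, we obtain a filter to which Eq. (8) applies and for which

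$$
\frac1T\int_0^Tg^*\zeta\,dt\to\sum_{k\le K}\overline{P_k^*\zeta}\int\chi_k\,ds.
$$

The right side can be made arbitrarily close to $\sum_kd_k(r_k-r_{k-1})$. This proves the lower bound in Eq. (10).

### 3. Lower bounds in (ii) and (iii)

For the filter (14), $|\hat g(-\nu)|=4T|I(\nu T/2)|$, where

$$
I(\rho)=\int_0^1s^{1+i\eta}(1-s)^{1-i\eta}e^{-i\rho(2s-1)}ds.
$$

The substitution $s\to1-s$ shows that $I$ is real. Integrating the derivative of $s^{2+i\eta}(1-s)^{2-i\eta}e^{-i\rho(2s-1)}$ over $[0,1]$ gives

$$
\rho I''+4I'+(\rho-2\eta)I=0.
$$

Euler's beta integral gives

$$
I(0)=\frac{\pi\eta(1+\eta^2)}{6\sinh\pi\eta}\ge e^{-\pi\eta}.
$$

Since $(\rho^4I')'=\rho^3(2\eta-\rho)I$, the function $I$ is positive and increasing on $[0,2\eta]$.

The function $y=\rho^2I$ is a Coulomb wave function [19]. It obeys $y''=Qy$ with

$$
Q=\frac2{\rho^2}+\frac{2\eta}\rho-1,
$$

which is positive and strictly decreasing on $(0,2\eta]$.

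For small $\rho$ we have $y'/y\ge2/\rho>\sqrt Q$. At a first point of equality, $(y'/y)'=Q-(y'/y)^2$ would vanish while $(\sqrt Q)'<0$. The difference $y'/y-\sqrt Q$ would then reach zero from above with a positive derivative, which is impossible. Hence $y'/y>\sqrt{2\eta/\rho-1}$ on $(0,2\eta]$. By Eq. (2),

$$
\frac{y(\rho_2)}{y(\rho_1)}\ge\exp\Big\{\pi\eta\Big[\theta\Big(\frac{\rho_2}{2\eta}\Big)-\theta\Big(\frac{\rho_1}{2\eta}\Big)\Big]\Big\},\qquad0<\rho_1\le\rho_2\le2\eta.
\tag{C3}
$$

Take $\rho_1=1/\eta$ and use $\theta(u)\le4\sqrt u/\pi$. For $1/\eta\le\rho\le2\eta$ this gives

$$
\ln I(\rho)\ge-\pi\eta\big[1-\theta(\rho/2\eta)\big]-O(\ln\eta).
\tag{C4}
$$

In both regimes $\rho=m\Omega T/2$ lies in this range for large $E$. The harmonic $m$ then dominates $\int g^*\zeta=\sum_j\zeta_j\hat g^*(-j\Omega)$. The harmonics $1\le j<m$ are negligible by Eq. (C3), and those with $j\le0$ by Eqs. (C2) and (C4). Equation (8) now yields

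$$
\ln\mathcal F\ge2\pi\eta\;\theta\Big(\frac{m\Omega T}{4\eta}\Big)-O(\ln\ln E).
$$

For $T=\kappa T_*$ this is the lower bound in Eq. (11). For fixed $T$, the expansion $\theta(u)=4\sqrt u/\pi+O(u^{3/2})$ gives Eq. (12).

## Appendix D: Harmonic majorant and the upper bounds

We use the standard majorization of subharmonic functions by harmonic measure [20].

### 1. The majorant

Put $L=\frac12\ln E$ and $\Delta=4L/(\pi T)$. For an admissible filter let

$$
\Phi(z)=T^{-1}e^{-izT/2}\hat g(z).
$$

This function is entire, and it satisfies

$$
|\Phi(z)|\le e^{T|\operatorname{Im}z|/2},\qquad \int_0^\infty J|\Phi|^2d\omega\le\frac{e^{-2L}}{4T^2}.
\tag{D1}
$$

Let $\mathcal D$ be the complex plane slit along $(-\infty,-\Delta]$ and $[0,\infty)$. It is the conformal image of the strip $0<\varphi<\pi$ under

$$
z=-\Delta\cosh^2\frac{p+i\varphi}2 .
$$

The line $\varphi=0$ maps to the left slit and the line $\varphi=\pi$ to the right slit. Moreover,

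$$
\cosh p=\frac{|z|+|z+\Delta|}\Delta,\qquad
\cos\varphi=\frac{|z|-|z+\Delta|}\Delta,\qquad
|\operatorname{Im}z|=\frac\Delta2|\sinh p|\sin\varphi.
$$

The function $(L/\pi)\cosh p\sin\varphi$ is harmonic in $\mathcal D$, vanishes on the slits, and is at least $T|\operatorname{Im}z|/2$. Subtracting it from $\ln|\Phi|$ leaves a nonpositive subharmonic function. Therefore

$$
\ln|\Phi(z)|\le\frac L\pi\cosh p\sin\varphi+\int_0^\infty k_z(\omega)\ln|\Phi(\omega)|\,d\omega.
\tag{D2}
$$

Here $k_z$ is the density of harmonic measure on the right slit, and its total mass is $\varphi/\pi$.

Define

$$
W(z)=\frac1\pi(\cosh p\sin\varphi-\varphi).
$$

It is continuous on the whole plane, and

$$
W(\omega)=-1\quad(\omega\ge0),\qquad W(-\nu)=\theta(\nu/\Delta)-1\quad(0\le\nu\le\Delta).
\tag{D3}
$$

Now let $T=\kappa T_*$, so that $\Delta=\Omega/\kappa$ is fixed. By Eq. (D1), the set of $\omega\ge0$ with $|\Phi(\omega)|>e^{-L}$ has $J\,d\omega$-measure at most $1/(4T^2)$, which tends to zero. Since $J>0$ almost everywhere, its harmonic measure also tends to zero. Harnack's inequality makes this uniform for $z$ in compact subsets of $\mathcal D$.

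Because $\ln|\Phi|\le0$ on the real axis, Eq. (D2) gives

$$
\ln|\Phi(z)|\le LW(z)+o(L).
\tag{D4}
$$

This holds uniformly on compact subsets of $\mathcal D$ and over admissible filters.

### 2. Upper bound in (ii)

Equation (D4) extends to each point of the slits. To see this, apply the sub-mean-value inequality on a small circle around the point. Use Fatou's lemma, which applies by Eq. (D1), and then shrink the circle using the continuity of $W$.

By Eq. (D3), every harmonic $j\le m$ therefore obeys

$$
|\hat g(-j\Omega)|\le Te^{L[\theta(m\kappa)-1]+o(L)}.
$$

Summing the finitely many harmonics and using Eq. (5) proves the upper bound in Eq. (11).

### 3. Upper bound in (i)

Take any sequence $E\to\infty$ of admissible filters. Along a subsequence, all the bounded functions

$$
f_j(s)=g(Ts)e^{-ij\Omega Ts}
$$

converge weak-\* on $[0,1]$, to limits $f_j^\infty$. We claim that $f_j^\infty$ vanishes outside $|2s-1|\le r_j$.

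Since $\varphi\ge\sin\varphi$,

$$
LW(z)\le\frac L\pi(\cosh p-1)\sin\varphi=\frac T2|\operatorname{Im}z|\tanh\frac{|p|}2.
$$

At $z=-j\Omega$ with $j\ge1$ one has $\tanh(|p|/2)=r_j$. For $j\le0$, $W$ is negative near $-j\Omega$. So for each $\epsilon>0$ there is a fixed closed disc centered at $-j\Omega$ on which

$$
LW\le(r_j+\epsilon)T|\operatorname{Im}z|/2.
$$

On each half of this disc consider the subharmonic function

$$
v(z)=\ln|\Phi(z)|-(r_j+\epsilon)T|\operatorname{Im}z|/2.
$$

It is nonpositive on the real diameter. Its supremum is at most $o(T)$, by Eq. (D1) near the real axis and by Eq. (D4) away from it.

For fixed complex $\xi$, the semicircle has harmonic measure $O(1/T)$ seen from $-j\Omega+\xi/T$. Hence $v(-j\Omega+\xi/T)\le o(1)$.

On the other hand,

$$
|\Phi(-j\Omega+\xi/T)|=\Big|\int_0^1f_j(s)e^{i\xi(s-1/2)}ds\Big|.
$$

Passing to the limit gives

$$
\Big|\int_0^1f_j^\infty(s)e^{i\xi(s-1/2)}ds\Big|\le e^{(r_j+\epsilon)|\operatorname{Im}\xi|/2}.
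$$

The Paley–Wiener theorem, followed by $\epsilon\to0$, proves the claim.

Consequently $f_j^\infty=0$ on $S_k$ for all $j<k$. For any $q$ allowed in Eq. (9), we thus have $\int_{S_k}g^*(Ts)\,q(Ts)\,ds\to0$. Using $|g|\le1$,

$$
\limsup\Big|\int_{S_k}g^*(Ts)\,\zeta(Ts)\,ds\Big|\le\lim\int_{S_k}|\zeta-q|(Ts)\,ds=(r_k-r_{k-1})\,\overline{|\zeta-q|}.
$$

Minimize over $q$ and sum over $k\le K$. The rest of $[0,1]$ contributes at most $(1-r_K)\|\zeta\|_\infty$, which vanishes as $K\to\infty$. Therefore

$$
\limsup\frac\Lambda T\le\sum_kd_k(r_k-r_{k-1}),
$$

and Eq. (5) completes the proof of Eq. (10).

### 4. Upper bounds in (iii)

An admissible filter, extended by zero, remains admissible on a longer window. For fixed $T$ and any $\kappa>0$, we thus have $\Lambda(E,T)\le\Lambda(E,\kappa T_*)$ once $E$ is large. Letting $\kappa\to0$ in Section D.2 gives $\mathcal F\le E^{o(1)}$.

Now assume Eq. (13), and note that $\Delta\to\infty$. Write $z=u^2$ with $\operatorname{Im}u>0$. The measure $k_z\,d\omega$ is dominated by the harmonic measure of the larger domain $\mathbb C\setminus[0,\infty)$. That measure is the image, under squaring, of the half-plane Poisson measure at $u$.

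For fixed $z=-j\Omega$ with $j\ge1$, it follows that

$$
k_z(\omega)\le k^0(\omega):=\frac C{\sqrt\omega\,(1+\omega)},
$$

with $C$ independent of $E$.

Put $Y=e^{2L}J|\Phi|^2$, so that $\int Y\,d\omega\le1/(4T^2)$. On the positive axis,

$$
2\ln|\Phi|\le-2L+\frac Y{k^0}+\ln^+k^0+\ln^+\frac1J.
$$

By Eq. (13), the last three terms have bounded integrals against any density $k\le k^0$. Equation (D2) then gives

$$
\ln|\Phi(-j\Omega)|\le L\big[\theta(j\Omega/\Delta)-1\big]+O(1).
\tag{D5}
$$

For $j\le0$, use the sub-mean-value inequality for $\ln|\Phi(u^2)|$ on the disc $|u-\sqrt{|j|\Omega}|\le\epsilon$. The Poisson kernel, averaged over this disc, is bounded and decays quadratically. So the averaged $k_z$ is again bounded by $k^0$, with $C$ depending on $\epsilon$. Thus $\ln|\Phi(|j|\Omega)|$ is at most the disc average of $LW$, plus $O(1)$.

On the disc, $\cosh p\to1$ uniformly and

$$
\cos^2\frac\varphi2\le\frac{|z|-\operatorname{Re}z}{2\Delta}=\frac{(\operatorname{Im}u)^2}\Delta .
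$$

Hence $L(W+1)\le C'\epsilon\sqrt L$, with $C'$ independent of $\epsilon$. For small $\epsilon$, these harmonics therefore also satisfy the bound (D5) for $j=m$.

Finally, Eq. (5) gives

$$
\ln\mathcal F\le2L\,\theta(m\Omega/\Delta)+O(1)=\sqrt{\frac{8m\Omega T}\pi\ln E}+O(1),
$$

which matches Eq. (12).
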